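\documentclass[a4paper,leqno]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,tikz-cd}
\usepackage[a4paper,total={5.5in,8.5in}]{geometry}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{examples}[equation]{Examples}
\newtheorem{remark}[equation]{Remark}

\newcommand{\cC}{\mathcal C}\newcommand{\cD}{\mathcal D}
\newcommand{\cG}{\mathcal G}\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}\newcommand{\br}{\mathbf r}
\newcommand{\Sft}{\mathcal S^{\mathrm{ft}}}
\newcommand{\dgft}{\mathbf{dgCat}^{\mathrm{ft}}}
\newcommand{\dSt}{\mathbf{dSt}^{\mathrm{perf}\mathbb L}}
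\newcommand{\Mod}{\mathbf{Mod}}\newcommand{\Perf}{\mathbf{Perf}}
\newcommand{\CY}{\mathbf{CY}}\newcommand{\Lag}{\mathbf{Lag}}
\newcommand{\Poinc}{\mathbf{Poinc}}\newcommand{\MAP}{\mathbf{Map}}
\newcommand{\Hb}{\mathrm H_\bullet}\newcommand{\HC}{\mathrm{HC}^-}
\newcommand{\HH}{\mathrm{HH}}\newcommand{\Acl}{\mathcal A^{2,\mathrm{cl}}}
\newcommand{\COSPAN}{\mathrm{COSPAN}}\newcommand{\coSpan}{\mathrm{coSpan}}
\newcommand{\aksz}{\mathrm{aksz}}\newcommand{\nc}{\mathrm{ncaksz}}
\newcommand{\nd}{\mathrm{nd}}\newcommand{\op}{\mathrm{op}}
\newcommand{\pt}{\mathrm{pt}}\newcommand{\Tw}{\mathrm{Tw}}
\DeclareMathOperator{\Map}{Map}\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Fun}{Fun}\DeclareMathOperator{\fib}{fib}
\DeclareMathOperator{\cofib}{cofib}\DeclareMathOperator*{\colim}{colim}

\title{Calabi--Yau field theories from local-to-global duality}
\author{Claude}
\date{Autonomous unpublished manuscript}

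\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorems of Bozec, Calaque and Scherotzke on
iterated Calabi--Yau cospans: they form a symmetric monoidal
$(\infty,n)$-category, every Calabi--Yau category defines a noncommutative AKSZ
functor into it, and the moduli of objects turns this functor into the usual
AKSZ functor. The higher non-degeneracy statements all come from one
local-to-global principle, which is an application of the Yoneda lemma.
\end{abstract}

\tableofcontents

\section*{Introduction}
\addcontentsline{toc}{section}{Introduction}

\subsection*{Motivation}

\paragraph{AKSZ field theories.}
Maps from a closed oriented manifold to a shifted symplectic stack $X$ form a
shifted symplectic stack \cite{PTVV}, and cobordisms give lagrangian
correspondences \cite{Cal}. Calaque, Haugseng and Scheimbauer \cite{CHS} extended
this to manifolds with corners. They obtained a symmetric monoidal functor
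$\aksz_X$ with values in an $(\infty,n)$-category of iterated lagrangian
correspondences.

\paragraph{Their noncommutative version.}
Brav and Dyckerhoff \cite{BD1,BD2} showed that local systems on an oriented
manifold form a Calabi--Yau category, and that the moduli of objects of a
Calabi--Yau category is shifted symplectic. Both results have versions with
boundary. Bozec, Calaque and Scherotzke \cite{BCS} then constructed the fully
extended theory.

\paragraph{The difficulty.}
Iterated cospans decorated with homology classes are easy to organize into a
higher category. The work is to show that non-degeneracy survives composition and
the functors one wants to apply. In \cite{BCS} it is expressed through a functor
to a Grothendieck construction of twisted arrow categories. Stability under
composition is then derived from the technical results of \cite[\S2.9]{CHS}, and
each functor is lifted to a coherent transformation between categories of
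coefficients (local systems, bimodules, quasi-coherent sheaves). We show that these
three steps can be avoided.

\subsection*{Results}

We fix a ground field $k$ of characteristic zero, an integer $n\ge0$ and integers
$d,s$. As in \cite[\S2.4]{BCS}, spaces and dg categories are of finite type,
stacks have a perfect cotangent complex, and Poincar\'e duality is required for
all local systems. The following are Theorems A--D of \cite{BCS}.

\begin{mainthm}\label{A}
The $d$-Calabi--Yau categories and the $i$-fold Calabi--Yau cospans, $i\le n$,
are the objects and $i$-morphisms of a symmetric monoidal $(\infty,n)$-category
$\CY^d_n$.
\end{mainthm}

The same proof produces the categories $\Poinc^d_n$ of iterated Poincar\'e cospans
and $\Lag^{2-d}_n$ of iterated lagrangian correspondences. Let $\cL(M)$ be the
$k$-linearization of a space $M$, and let $\cC$ be an $s$-Calabi--Yau category.

\begin{mainthm}\label{B}
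The assignment $M\mapsto\cL(M)\otimes\cC$ extends to a symmetric monoidal
$(\infty,n)$-functor $\nc_\cC\colon\Poinc^d_n\to\CY^{d+s}_n$.
\end{mainthm}

\begin{mainthm}\label{C}
The moduli of objects extends to a symmetric monoidal $(\infty,n)$-functor
$\Perf\colon\CY^d_n\to\Lag^{2-d}_n$.
\end{mainthm}

\begin{mainthm}\label{D}
The symmetric monoidal $(\infty,n)$-functors $\Perf\circ\nc_\cC$ and
$\aksz_{\Perf_\cC}$, from $\Poinc^d_n$ to $\Lag_n^{2-d-s}$, are equivalent.
\end{mainthm}

\paragraph{One principle, used three times.}
Proposition~\ref{prop:local} says that a diagram which satisfies duality at each
of its vertices satisfies duality over its colimit.
\begin{itemize}
\item[--] Applied to a subdivided box, it shows that non-degenerate cospans
compose. This gives Theorem~\ref{A}.
\item[--] Applied to the boundary of a cube, it reduces non-degeneracy of an
iterated cospan to that of single morphisms. This gives Theorem~\ref{C}.
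\item[--] Applied to a constant diagram indexed by a space, it gives
Theorem~\ref{B}.
\end{itemize}
Theorem~\ref{D} needs no computation. Both functors come from data that are
determined by their value on a point.

\paragraph{What is assumed.}
We use Haugseng's categories of iterated spans, with no non-degeneracy condition,
and the standard functoriality of local systems, bimodules and cotangent
complexes. For Theorem~\ref{C} we also use the theorem of Brav and Dyckerhoff
about a single dg functor, recalled as Theorem~\ref{thm:BD}. The computation
behind that theorem is an input of \cite{BCS} as well. We use no result of
\cite{BCS}, and no result of \cite{CHS} about non-degeneracy.

\subsection*{Outline of the paper}

Section~\ref{s1} sets up iterated cospans decorated with classes.
Section~\ref{s2} treats non-degeneracy and proves Theorems~\ref{A} and~\ref{C}.
Section~\ref{s3} proves Theorems~\ref{B} and~\ref{D}. It also recovers the
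factorization $\nc_\cC\simeq(-\otimes\cC)\circ\nc_k$, and explains why two
auxiliary statements of \cite{BCS} must be read with one variable fixed
(Remark~\ref{rem:two}). Appendix~\ref{app} checks that our non-degeneracy
condition is that of \cite{BCS,CHS}, so that the categories are the same.

\subsection*{Related works}

\paragraph{Local and global duality.}
That local Poincar\'e duality implies global duality is a basic idea of algebraic
surgery \cite{Ran}. Lemma~\ref{lem:linear} adapts the formula for the duality on
a diagram category in \cite[\S6.3]{Nine1}, and our proof of Theorem~\ref{A} is
modelled on the hermitian $Q$-construction of \cite{Nine2}. The framework of comma
categories and coefficient categories comes from \cite{BCS}, and the
deloopings come from \cite{Haug,CHS}.

\paragraph{Recursive definitions.}
Describing a higher correspondence through its glued boundary goes back to
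\cite{Cal,ABB}, and \cite{CHS} compares this with the twisted arrow definition.
Calabi--Yau cubes are defined recursively in \cite{CDW}. Christ and Lampetti
\cite{CL} glue such cubes, and apply the Brav--Dyckerhoff theorem to their
boundaries. Proposition~\ref{prop:boundary} is a uniform version of this
description. Other general constructions of higher categories of cospans or
bordisms are given in \cite{Riva,HN}. We do not need them.

\paragraph{Assembly.}
Lemma~\ref{lem:free} is the universal property of assembly maps \cite{WW}.
Assembly maps already appear in the comparison of forms in \cite[\S3.2]{BCS}; see
\cite{KPS} for another such comparison. Proposition~\ref{prop:sigma} extends the
argument of \cite[\S5.1]{BD1}, which rests on Klein's dualizing object \cite{Kl}.

\section{Iterated cospans with classes}\label{s1}

Categories are $\infty$-categories, and we ignore questions of size. We write
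$\Map$ for mapping spaces and $\Hom$ for mapping complexes. A functor is
\emph{coinitial} if its opposite is cofinal; restriction along it does not change
limits.

\subsection{Recollection on iterated cospans}\label{ss:cospans}

For $\br=(r_1,\dots,r_n)$, let $I^\br$ be the poset of \emph{boxes}
$[a_1,b_1]\times\dots\times[a_n,b_n]$ with integers $0\le a_j\le b_j\le r_j$,
ordered by inclusion. Let $J^\br\subset I^\br$ consist of the \emph{small} boxes,
those with all $b_j-a_j\le1$. We often drop $\br$. Put
\[
V=I^1=(0\to01\leftarrow1),
\]
and call a diagram of shape $V^m$ a \emph{cube}. The faces of an $m$-dimensional
box $q$, including $q$, form a poset $V_q\cong V^m$. If $q$ is small then
$V_q=J_{\le q}$. Morphisms of $\Delta^n$ act on boxes through their endpoints.

Let $\cH$ be a category with pushouts. A functor $I^\br\to\cH$ is
\emph{cocartesian} if it is left Kan extended from $J^\br$. We use the following
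facts from \cite[\S5 and \S8]{Haug}, which are natural for pushout-preserving
functors.
\begin{itemize}
\item The spaces $\COSPAN_n(\cH)_\br\simeq\Map(J^\br,\cH)$ of cocartesian
functors form an $n$-uple Segal space.
\item Its underlying $n$-fold Segal space $\coSpan_n(\cH)$ is complete, so it is
an $(\infty,n)$-category. Its $i$-morphisms are cubes $V^i\to\cH$ with certain
faces degenerate.
\item We have $\coSpan_{n+1}(\cH)(x,y)\simeq\coSpan_n(\cH_{x,y/})$, where
$\cH_{x,y/}$ is the category of cospans $x\to z\leftarrow y$.
\end{itemize}

\subsection{Three theories}

\begin{definition}
A \emph{theory} is an idempotent complete category $\cD$ with finite colimits,
together with a functor $F\colon\cD\to\Mod_k$ such that $F(\emptyset)=0$. We write
$\cD^d$ for the comma category of pairs $(x,\,c\colon k[d]\to F(x))$.

A \emph{morphism of degree $s$} from $(\cD,F)$ to $(\cD',F')$ is a functor
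$\rho\colon\cD\to\cD'$ preserving finite colimits, together with a natural
transformation $\alpha\colon F[s]\to F'\rho$.
\end{definition}

A diagram $P\to\cD^d$ is thus a pair $(X,c)$, with $X\colon P\to\cD$ and
$c\colon k[d]\to\lim_PF(X)$. The projection $\cD^d\to\cD$ is a left fibration, so
it creates colimits of weakly contractible shape, such as pushouts. A morphism of
degree $s$ therefore gives pushout-preserving functors $\cD^d\to(\cD')^{d+s}$.

A space is \emph{of finite type} if it is a retract of a finite complex. Colimits
indexed by such spaces are retracts of finite colimits. They exist in every
theory, and they are preserved by functors that preserve finite colimits.

\begin{examples}\label{ex:theories}
We consider three theories.
\begin{enumerate}
\item[(i)] The category $\Sft$ of spaces of finite type, with the singular chain
complex $F=\Hb$.
\item[(ii)] The category $\dgft$ of dg categories of finite type, that is, the
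compact objects among dg categories up to Morita equivalence, with negative cyclic
homology $F=\HC$. These dg categories are smooth \cite{TV}.
\item[(iii)] The opposite of the category $\dSt$ of derived stacks with a perfect
cotangent complex, with $F=\Acl[2]$. A class of degree $d$ is a $(2-d)$-shifted
closed $2$-form.
\end{enumerate}
The moduli of objects $\Perf_A\colon R\mapsto\Map(A,\mathrm{Perf}(R))$ takes
colimits of dg categories to limits of stacks. It lies in $\dSt$ when $A$ is of
finite type \cite{TV}. There is a natural transformation
$\kappa\colon\HC\to\Acl(\Perf_{(-)})[2]$; see \cite[\S5]{BD2} and
\cite[\S6.1.2]{BCS0}. So $(\Perf,\kappa)$ is a morphism of degree $0$ from (ii)
to (iii).
\end{examples}

\subsection{Symmetric monoidal structures}\label{ss:monoidal}

Let $\emptyset\in\cD^{d-1}$ carry its unique class. The limit of
$0\to F(x)\leftarrow0$ is $F(x)[-1]$, so
$(\cD^{d-1})_{\emptyset,\emptyset/}\simeq\cD^d$. Hence
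\begin{equation}\label{eq:deloop}
\coSpan_n(\cD^d)\simeq\coSpan_{n+1}(\cD^{d-1})(\emptyset,\emptyset).
\end{equation}
This sends a diagram $X$ of shape $P$ to the diagram
$\emptyset\to X\leftarrow\emptyset$ of shape $V\times P$.

An infinite sequence of such deloopings defines a symmetric monoidal structure,
functorially in the sequence (\cite{Haug}, \cite[Remark A.2.21]{CHS}). This is the
structure used in \cite{BCS,CHS}. As \eqref{eq:deloop} is natural, morphisms of
theories induce symmetric monoidal functors, and equivalent morphisms induce
equivalent symmetric monoidal functors.

\section{Non-degenerate cospans}\label{s2}

\subsection{Duality structures}

\begin{definition}\label{def:duality}
A \emph{duality structure} on a theory $(\cD,F)$ assigns to each $T\in\cD$ a
presentable stable $k$-linear category $\cG(T)$, two functors
\[
E_T\colon\cD_{/T}\to\cG(T),\qquad K_T\colon(\cD_{/T})^\op\to\cG(T),
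\]
and a natural transformation $\gamma_T\colon F(A)\to\Hom(K_T(A),E_T(A))$ of
covariant functors of $A\in\cD_{/T}$. We require:
\begin{enumerate}
\item[(D1)] $E_T$ takes finite colimits to colimits, and $K_T$ takes them to
limits.
\item[(D2)] For each $T\to T'$, some exact $k$-linear functor $\cG(T)\to\cG(T')$
carries $(K_T,E_T,\gamma_T)$ to the restriction of $(K_{T'},E_{T'},\gamma_{T'})$
to $\cD_{/T}$.
\end{enumerate}
No compatibility between the functors in (D2) is needed.
\end{definition}

\begin{examples}\label{ex:duality}
Each of our theories comes with categories $\cG(T)$, perfect objects $\Delta_T$
and pairings:
\[
\begin{array}{l|ccc}
 &\cG(T)&\Delta_T&\langle a,b\rangle_T\\\hline
\text{spaces}&\Fun(T,\Mod_k)&k_T&\Hb(T,a\otimes b)\\
\text{dg categories}&\Mod_{T^e}&T&a\otimes_{T^e}b\\
\text{stacks}&\mathrm{QCoh}(T)&\mathbb L_T[1]&\Gamma(T,a\otimes b)
\end{array}
\]
A morphism $u\colon A\to T$ of $\cD$ gives a functor $u_!\colon\cG(A)\to\cG(T)$,
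namely left Kan extension, induction of bimodules, or pullback of sheaves. It also
gives maps $u_!\Delta_A\to\Delta_T$ and
$\langle a,b\rangle_A\to\langle u_!a,u_!b\rangle_T$. For perfect $a$ we have
$\langle a,-\rangle=\Hom(a^\vee,-)$, where $a^\vee$ is the dual module or sheaf,
and duals commute with $u_!$. Finally there is a natural map
$F(A)\to\langle\Delta_A,\Delta_A\rangle_A$. It is the identity for spaces and
$\HC\to\HH$ for dg categories. For stacks it takes the underlying $2$-form (see
\cite[Theorem 2.6]{CSa} for stacks that are not Artin).

Set $E_T(A)=u_!\Delta_A$ and $K_T(A)=E_T(A)^\vee$, and let $\gamma_T$ be
\[
F(A)\to\langle\Delta_A,\Delta_A\rangle_A\to\langle E_T(A),E_T(A)\rangle_T
=\Hom(K_T(A),E_T(A)).
\]
Then (D2) holds with the functors $u_!$. Since taking duals is exact, it suffices
to check (D1) for $E_T$.
\begin{enumerate}
\item[(i)] For spaces, $\Map(E_T(A),N)=\lim_A\Map(k,u^*N)$ takes colimits in $A$
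to limits.
\item[(ii)] For dg categories, $\Map(E_T(A),N)=\Map_{A^e}(A,u^*N)$ is the mapping
space in $\Fun_k(A,\Mod_T)$ from $a\mapsto T(-,ua)$ to $a\mapsto N(-,ua)$. This
functor category takes colimits in $A$ to limits of categories, so the mapping
space takes them to limits of spaces.
\item[(iii)] For stacks, this is the usual formula for the cotangent complex of a
fibre product, together with $\mathbb L_{\operatorname{Spec}k}=0$.
\end{enumerate}
\end{examples}

In the rest of this section $(\cD,F)$ has a duality structure. Composing
$\gamma_T$ with $K_T(T)\to K_T(A)$ gives a natural transformation
\[
\delta_T\colon F(A)\longrightarrow\Hom(K_T(T),E_T(A)),\qquad A\in\cD_{/T}.
\]
Let $(X,c)\colon P\to\cD^d$ be a diagram, and let $X\to T$ be a cocone in $\cD$.
Applying $\delta_T$ to $c$ gives the \emph{duality map}
\[
c^\flat\colon K_T(T)[d]\longrightarrow\lim_{p\in P}E_T(X_p).
\]

\begin{definition}\label{def:nd}
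The diagram $(X,c)$ \emph{satisfies duality over $T$} if $c^\flat$ is an
equivalence. It is \emph{non-degenerate} if, for each $q\in P$, its restriction
to $P_{/q}$ satisfies duality over $X_q$.
\end{definition}

For $P=\pt$ the condition is that $\Delta_T^\vee[d]\to\Delta_T$ be an equivalence.
This defines Poincar\'e spaces, $d$-Calabi--Yau categories and $(2-d)$-shifted
symplectic stacks. A cospan $S\to T\leftarrow\emptyset$ is non-degenerate when $S$
is non-degenerate and
\[
\Delta_T^\vee[d]\longrightarrow\fib(u_!\Delta_S\to\Delta_T)
\]
is an equivalence. This defines Poincar\'e pairs, relative Calabi--Yau structures
with Calabi--Yau source \cite{BD1}, and lagrangian morphisms \cite{PTVV}. For
general cubes we recover the condition of \cite{BCS,CHS}, by Appendix~\ref{app}.

\subsection{From local to global duality}

Let $P$ be a small category and $\cG$ a presentable category. For
$K\colon P^\op\to\cG$ and $E\colon P\to\cG$, put
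\[
B(K,E)=\lim_{p\in P}\Map(K_p,E_p).
\]
A point $\gamma\in B(K,E)$ determines maps
\[
\gamma_q\colon K_q\to\lim_{P_{/q}}E\quad(q\in P),\qquad
\gamma_P\colon\lim_{P^\op}K\to\lim_PE,
\]
whose components at $p$ are $K_q\to K_p\to E_p$ and $\lim K\to K_p\to E_p$.

\begin{lemma}\label{lem:linear}
If every $\gamma_q$ is an equivalence, then so is $\gamma_P$.
\end{lemma}

\begin{proof}
The functor $B(-,E)$ takes colimits in $\Fun(P^\op,\cG)$ to limits. It is
therefore represented by a diagram $RE$, and $\gamma$ is a map $K\to RE$.

Evaluation at $q$ has the left adjoint $e\mapsto e^q=\Map_P(-,q)\otimes e$, and
$\lim$ has the left adjoint $e\mapsto\underline e$, the constant diagram. We have
\[
B(e^q,E)=\lim_{p\in P}\Map(e,E_p)^{\Map_P(p,q)}=\Map\big(e,\lim_{P_{/q}}E\big),
\qquad B(\underline e,E)=\Map\big(e,\lim_PE\big).
\]
In the first formula we computed the limit over $P_{/q}$ along the fibres of the
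right fibration $P_{/q}\to P$. By the Yoneda lemma, $(RE)_q=\lim_{P_{/q}}E$ and
$\lim RE=\lim E$. Pulling $\gamma$ back along the counits $(K_q)^q\to K$ and
$\underline{\lim K}\to K$ shows that $\gamma_q$ is the value of $K\to RE$ at $q$,
and that $\gamma_P$ is its limit. A limit of equivalences is an equivalence.
\end{proof}

\begin{proposition}\label{prop:local}
Let $P$ be a finite poset or a space of finite type. Every non-degenerate diagram
$(X,c)\colon P\to\cD^d$ satisfies duality over $T=\colim_PX$.
\end{proposition}

\begin{proof}
Apply Lemma~\ref{lem:linear} to $K=K_T(X)[d]$, $E=E_T(X)$ and
$\gamma=\gamma_T(c)$. Each $P_{/q}$ is a finite poset or a point. So by (D2),
$\gamma_q$ is the image under an exact functor of the duality map of $X|_{P_{/q}}$
over $X_q$, and is an equivalence. By (D1) we have $\lim K=K_T(T)[d]$, so that
$\gamma_P=c^\flat$.
\end{proof}

\subsection{Composition}

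\begin{lemma}\label{lem:box}
Let $G$ be a cocartesian functor from $I^\br$ to a stable category, and let $q$ be
the largest box. Then both restriction maps
\[
\lim_JG\longleftarrow\lim_IG\longrightarrow\lim_{V_q}G
\]
are equivalences.
\end{lemma}

\begin{proof}
For each box $p$, the poset $J_{\le p}$ is a product of zigzags, hence weakly
contractible. So $J\subset I$ is coinitial, which settles the first map.

For the second we restrict one variable at a time, keeping the others fixed. Call
its range $[0,r]$. For $a\le b$, the poset $J^r$ is the union of the downward
closed subsets $J_{\le[0,b]}$ and $J_{\le[a,r]}$, which meet in $J_{\le[a,b]}$.
Hence
\[
\begin{tikzcd}[row sep=small]
G{[a,b]}\ar[r]\ar[d]&G{[0,b]}\ar[d]\\
G{[a,r]}\ar[r]&G{[0,r]}
\end{tikzcd}
\]
is a pushout, and so a pullback. Let $U\subset I^r$ consist of the intervals
containing $0$ or $r$. If $[a,b]\notin U$, then $\{[0,b],[0,r],[a,r]\}$ is
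coinitial among the elements of $U$ above $[a,b]$. Thus $G$ is right Kan extended
from $U$, and $\lim_{I^r}G=\lim_UG$. Finally $\{0,[0,r],r\}$ is coinitial in $U$,
because it has a greatest element below any given element of $U$.
\end{proof}

Let $\COSPAN^\nd_n(\cD^d)_\br\subset\COSPAN_n(\cD^d)_\br$ be the union of the
components of those diagrams whose restriction to $J^\br$ is non-degenerate.

\begin{theorem}\label{thm:cat}
These subspaces form an $n$-uple Segal space. Its underlying $n$-fold Segal space
$\coSpan_n^\nd(\cD^d)$ is complete, and is a symmetric monoidal
sub-$(\infty,n)$-category of $\coSpan_n(\cD^d)$.
\end{theorem}

\begin{proof}
\emph{Simplicial operators.} Let $X\colon I^\br\to\cD^d$ be cocartesian and
non-degenerate on $J^\br$, and let $q$ be any box. Since
$X_q=\colim_{J_{\le q}}X$, Proposition~\ref{prop:local} shows that
$X|_{J_{\le q}}$ satisfies duality over $X_q$. By (D1), the functor $E_{X_q}(X)$ is
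cocartesian on $I_{\le q}$. By Lemma~\ref{lem:box}, $X|_{V_q}$ therefore satisfies
duality over $X_q$.

Now let $\theta\colon\br'\to\br$ be a morphism of $\Delta^n$, let $q'$ be a small
box, and put $q=\theta(q')$. The map $V_{q'}\to V_q$ is a product of isomorphisms
and of copies of $V\to\pt$, so it is coinitial. The duality map of
$(\theta^*X)|_{V_{q'}}$ is thus that of $X|_{V_q}$. So $\theta^*X$ is
non-degenerate on $J^{\br'}$.

\emph{Segal condition and completeness.} Non-degeneracy is tested on one small box
at a time, so the Segal condition is inherited. Passing to the underlying $n$-fold
Segal space is a right adjoint, so it preserves inclusions of components. A Segal
subspace formed of components of a complete Segal space is complete: each of its
equivalences is an equivalence in the ambient space, and so lies in the component
of the identity of its source. Applying this in each direction gives completeness.

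\emph{Monoidal structure.} Consider a diagram $(X,c)\colon J^\br\to\cD^d$ and the
corresponding diagram $\emptyset\to X\leftarrow\emptyset$ in $\cD^{d-1}$. At
$(0,q)$ and $(1,q)$ the duality map of the latter is $0\to0$. At $(01,q)$ it is
the duality map of $X$ at $q$, shifted by $[-1]$. So each diagram is
non-degenerate exactly when the other is, and the deloopings \eqref{eq:deloop}
restrict to non-degenerate cospans.
\end{proof}

We define $\Poinc^d_n$, $\CY^d_n$ and $\Lag^{2-d}_n$ to be $\coSpan^\nd_n(\cD^d)$
for our three theories. \textbf{This proves Theorem~\ref{A}.}

Since we have only selected components, in $\coSpan_n(\cD^d)$ and in all its
deloopings, \S\ref{ss:monoidal} gives the following.

\begin{corollary}\label{cor:functor}
Consider a morphism of degree $s$ between theories with duality structures. If it
preserves non-degenerate cubes in all degrees, it induces symmetric monoidal
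functors $\coSpan^\nd_n(\cD^d)\to\coSpan^\nd_n((\cD')^{d+s})$. This is compatible
with composition of morphisms and with equivalences between them.\qed
\end{corollary}

The morphism is not asked to be compatible with $\cG$, $K$ or $E$.

\subsection{Boundaries and the moduli of objects}

Let $P=V^m$ with $m\ge1$. Write $\top$ for its greatest element and
$\partial P=P\setminus\{\top\}$.

\begin{lemma}\label{lem:sphere}
For a diagram $G$ of shape $P$ in a stable category there is a commutative square
\[
\begin{tikzcd}[row sep=small]
\lim_PG\ar[r,"\sim"]\ar[d]&\fib\big(\colim_{\partial P}G\to G_\top\big){[1-m]}\ar[d]\\
\lim_{\partial P}G\ar[r,"\sim"]&\big(\colim_{\partial P}G\big){[1-m]}.
\end{tikzcd}
\]
It is natural in $G$ and compatible with exact functors, and its bottom row depends
only on $G|_{\partial P}$.
\end{lemma}

\begin{proof}
Put $t(G)=\cofib(\colim_{\partial P}G\to G_\top)$. The functor $t$ is left adjoint
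to extension by zero from $\top$. So, like $\lim_P$, it can be computed one
variable at a time. For $m=1$, the fibre sequence
$\lim_VG\to G_0\oplus G_1\to G_{01}$ gives $\lim_VG\simeq t(G)[-1]$. Iterating gives
$\lim_PG\simeq t(G)[-m]$, which is the top row. For the square, apply this to the
map from $G$ to the right Kan extension of $G|_{\partial P}$, whose value at $\top$
is $0$.
\end{proof}

Let $(X,c)\colon P\to\cD^d$ be a cube. Put $S=\colim_{\partial P}X$ and $T=X_\top$.
The top row for $G=F(X)$, followed by the canonical map
$\colim_{\partial P}F(X)\to F(S)$, turns $c$ into a class
\[
\bar c\colon k[d+m-1]\longrightarrow\fib(F(S)\to F(T)).
\]
So we obtain a cospan $\bar X=(S\to T\leftarrow\emptyset)$ in $\cD^{d+m-1}$. By
naturality, the construction $X\mapsto\bar X$ commutes with morphisms of theories.

\begin{proposition}\label{prop:boundary}
Assume that $X|_{\partial P}$ is non-degenerate. Then $X$ is non-degenerate if and
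only if $\bar X$ is.
\end{proposition}

\begin{proof}
The targets of $\delta_S$ and $\delta_T$ preserve finite colimits, by (D1). Apply
the naturality of the bottom row of Lemma~\ref{lem:sphere} to $\delta_S$. Up to a
shift, it identifies the duality map of the object $S$ with the duality map of
$X|_{\partial P}$ over $S$. The latter is an equivalence by
Proposition~\ref{prop:local}, so $S$ is non-degenerate.

In the same way, the naturality of the top row, applied to $\delta_T$, identifies
the duality maps of $\bar X$ and of $X$ over $T$. These are the only conditions
left on either side.
\end{proof}

\begin{theorem}[Brav--Dyckerhoff {\cite[Theorem 5.5]{BD2}}]\label{thm:BD}
Let $A$ and $A'$ be dg categories of finite type, and let $c\colon k[d]\to\HC(A)$ be
a Calabi--Yau structure. Then $\kappa(c)$ is a $(2-d)$-shifted symplectic structure
on $\Perf_A$. If $c'\colon k[d]\to\fib(\HC(A)\to\HC(A'))$ is a relative Calabi--Yau
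structure on a functor $A\to A'$ and lifts $c$, then $\kappa(c')$ is a lagrangian
structure on $\Perf_{A'}\to\Perf_A$.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{C}]
By Corollary~\ref{cor:functor}, it suffices to show that $(\Perf,\kappa)$ preserves
non-degenerate cubes $X$ of shape $V^m$. We use induction on $m$. The case $m=0$ is
the first part of Theorem~\ref{thm:BD}.

Let $m\ge1$. The proper faces of $\Perf_X$ are non-degenerate by induction. The
cospan $\bar X$ is non-degenerate by Proposition~\ref{prop:boundary}. Hence so is
$\Perf_{\bar X}\simeq\overline{\Perf_X}$, by Theorem~\ref{thm:BD}.
Proposition~\ref{prop:boundary}, now for stacks, shows that $\Perf_X$ is
non-degenerate.
\end{proof}

\section{AKSZ functors}\label{s3}

\subsection{Tensoring with spaces}

For an object $x$ of a theory and $M\in\Sft$, write $x\otimes M$ for the colimit of
the constant diagram of shape $M$ with value $x$.

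\begin{lemma}\label{lem:free}
Evaluation at $\pt$, with its class $1$, is an equivalence from the space of
morphisms $(\Sft,\Hb)\to(\cD,F)$ of degree $s$ to the space of objects of $\cD^s$.
The morphism corresponding to $(x,c)$ has underlying functor $x\otimes-$.
\end{lemma}

\begin{proof}
The category $\Sft$ is freely generated by the point under finite colimits and
retracts. So $\rho$ is determined by $x=\rho(\pt)$, and $\rho=x\otimes-$. The
functor $\Hb(M)=\colim_Mk$ is left Kan extended from the point. So the space of
transformations $\alpha\colon\Hb[s]\to F\rho$ is $\Map(k[s],F(x))$.
\end{proof}

Now let $\cD$ have a duality structure, and let $(x,c)\in\cD^s$ be non-degenerate.
Write $(x\otimes-,\alpha)$ for the corresponding morphism.

\begin{proposition}\label{prop:sigma}
Let $M\in\Sft$ and $T=x\otimes M$. There are an exact $k$-linear functor
$\sigma\colon\Fun(M,\Mod_k)\to\cG(T)$ and equivalences
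\[
\sigma K_M(M)\simeq K_T(T)[s],\qquad\sigma E_M(Z)\simeq E_T(x\otimes Z),
\]
the second one natural in $Z\in\Sft_{/M}$, that identify the natural
transformations
\begin{align*}
\sigma\delta_M&\colon\Hb(Z)\to\Hom\big(\sigma K_M(M),\,\sigma E_M(Z)\big),\\
\delta_T\alpha&\colon\Hb(Z)\to\Hom\big(K_T(T)[s],\,E_T(x\otimes Z)\big).
\end{align*}
\end{proposition}

\begin{proof}
Regard $M$ as the full subcategory of $\Sft_{/M}$ formed by the points
$y\colon\pt\to M$. Define $\ell\colon M\to\cG(T)$ by $\ell(y)=E_T(x\otimes y)$. The
functor $y\mapsto E_M(y)=y_!k$ exhibits $\Fun(M,\Mod_k)$ as the free presentable
$k$-linear category on $M$. So there is a colimit-preserving $k$-linear functor
$\sigma$ with $\sigma E_M(y)=\ell(y)$. By (D1), both $\sigma E_M(Z)$ and
$E_T(x\otimes Z)$ are $\colim_Z\ell$, the left Kan extension of $\ell$. This gives
the second equivalence.

The functor $\Hb$ on $\Sft_{/M}$ is also left Kan extended from $M$. So the two
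transformations are determined by their restrictions to $M$. These restrictions
amount to maps
\[
\sigma K_M(M)\longrightarrow\lim_M\ell\qquad\text{and}\qquad
K_T(T)[s]\longrightarrow\lim_M\ell,
\]
and it suffices to show that both are equivalences.

The second map is the duality map, over its colimit $T$, of the constant diagram
$M\to\cD^s$ with value $(x,c)$. This diagram is non-degenerate, because
$M_{/y}\simeq\pt$. So the map is an equivalence by Proposition~\ref{prop:local}. The
same argument, for the Poincar\'e space $(\pt,1)$, gives
$K_M(M)\simeq\lim_{y\in M}E_M(y)$. The first map is the image of this equivalence
under $\sigma$, since exact functors preserve limits indexed by spaces of finite
type.
\end{proof}

\begin{theorem}\label{thm:aksz}
Every non-degenerate $(x,c)\in\cD^s$ defines a symmetric monoidal functor
$x\otimes-\colon\Poinc^d_n\to\coSpan^\nd_n(\cD^{d+s})$.
\end{theorem}

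\begin{proof}
Let $Y$ be a non-degenerate cube of spaces, and let $q$ be one of its faces. Take
$M=Y_q$ in Proposition~\ref{prop:sigma}. As $\sigma$ preserves finite limits, the
duality map of $x\otimes Y$ at $q$ is the image under $\sigma$ of the duality map of
$Y$ at $q$. So it is an equivalence, and Corollary~\ref{cor:functor} applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{B}]
Take $\cD=\dgft$ and $x=\cC$. We have $\cL(M)=k\otimes M$, and the tensor product of
dg categories preserves colimits in each variable. So
$\cC\otimes M\simeq\cL(M)\otimes\cC$.
\end{proof}

By Lemma~\ref{lem:free}, any natural map $\Hb(M)[s]\to\HC(\cL(M)\otimes\cC)$ that
gives the class of $\cC$ for $M=\pt$ agrees with $\alpha$. This applies to the map of
\cite[\S5.1]{BD1} when $\cC=k$, and to its K\"unneth product with the class of $\cC$
in general. So $\nc_\cC$ is the functor considered in \cite{BCS}.

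\subsection{Products of Calabi--Yau cospans}

This subsection is not needed for Theorems~\ref{A}--\ref{D}. Hochschild homology is
symmetric monoidal, and homotopy fixed points are lax symmetric monoidal. So there is
a natural product $\HC(A)\otimes\HC(A')\to\HC(A\otimes A')$ lifting the K\"unneth
equivalence.

Moreover, $A\otimes A'$ is of finite type if $A$ and $A'$ are. Indeed, $\dgft$ is
generated under finite colimits and retracts by the free arrow $k[\Delta^1]$, and
$\Map(k[\Delta^1]\otimes A',-)=\Map(A',\Fun(\Delta^1,-))$ preserves filtered
colimits.

\begin{proposition}\label{prop:product}
Let $X$ and $X'$ be non-degenerate cubes of dg categories, of shapes $V^i$ and $V^j$
and degrees $d$ and $s$. Then $X\otimes X'$ is a non-degenerate cube of shape
$V^{i+j}$ and degree $d+s$. In particular there is a symmetric monoidal functor
$-\otimes\cC\colon\CY^d_n\to\CY^{d+s}_n$, and
$\nc_\cC\simeq(-\otimes\cC)\circ\nc_k$.
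\end{proposition}

\begin{proof}
The external product of bimodules is exact in each variable. We have
$E_{T\otimes T'}(A\otimes A')=E_T(A)\boxtimes E_{T'}(A')$, and likewise for $K$.
Under $\gamma$, the K\"unneth product becomes the external product of maps. So the
duality map of $X\otimes X'$ at $(q,q')$ is the external product of the duality maps
at $q$ and at $q'$. Taking $j=0$ gives the functor, by Corollary~\ref{cor:functor}.
The factorization follows from Lemma~\ref{lem:free}.
\end{proof}

\subsection{The comparison theorem}

We recall the AKSZ construction \cite{PTVV,CHS} for Betti stacks. Let $X$ be a stack
with a $(2-s)$-shifted symplectic form $\omega$. The Betti stack of $M\in\Sft$ is
$M_B=\colim_M\operatorname{Spec}k$, so $M\mapsto\MAP(M_B,X)$ takes finite colimits
to limits. For any stack $W$ we have
\[
\Acl(M_B\times W)=\Hom(\Hb(M),\Acl(W)),
\]
and integration over a chain $\xi$ is evaluation at $\xi$. Transgression is therefore
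a map
\[
\Hb(M)[s]\longrightarrow\Acl\big(\MAP(M_B,X)\big)[2],\qquad
\xi\longmapsto\int_\xi\mathrm{ev}^*\omega.
\]
It is natural in $M$, and it equals $\omega$ for $M=\pt$. So it is a morphism of
theories of degree $s$. On Betti stacks, $\aksz_X$ is by construction the functor that
this morphism induces. It sends $\Poinc^d_n$ to $\Lag_n^{2-d-s}$ by
Lemma~\ref{lem:free} and Theorem~\ref{thm:aksz}.

\begin{proof}[Proof of Theorem~\ref{D}]
Let $c$ be the Calabi--Yau structure of $\cC$. Both $\Perf\circ\nc_\cC$ and
$\aksz_{\Perf_\cC}$ are induced by morphisms of degree $s$ from the theory of spaces to
the theory of stacks. Both morphisms send the point to $(\Perf_\cC,\kappa(c))$. They are
equivalent by Lemma~\ref{lem:free}, and Corollary~\ref{cor:functor} concludes.
\end{proof}

\begin{remark}\label{rem:two}
Proposition 3.2 and Theorem 3.3 of \cite{BCS} are phrased for vertexwise functors out of
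$\CY^d_n\times\CY^s_n$ and $\Poinc^d_n\times\CY^s_n$. For $n\ge1$ this cannot hold
literally, because dimensions of cubes add, as in Proposition~\ref{prop:product}.

For example, $S^1$ and $A=\cL(S^1)=k[t^{\pm1}]$ are endomorphisms of $\emptyset$ in
$\Poinc^0_1$ and $\CY^0_1$. But $A\otimes A$ is not $1$-Calabi--Yau, as its dual bimodule
is $(A\otimes A)[-2]$. Nor is $\Perf_{A\otimes A}$ $1$-shifted symplectic, as its tangent
complex at the trivial rank one local system has cohomology in degrees $-1$, $0$ and $1$.
The statements are correct when the second variable is a fixed object $\cC$. That is the
case proved above, and it is all that Theorems~\ref{B} and~\ref{D} assert.
\end{remark}

\appendix
\section{The twisted arrow definition}\label{app}

Let $P=V^m$, and let $\cG$ be presentable and stable. A functor from $P$ to the twisted
arrow category of $\cG$ is a triple $(K,E,\gamma)$ as in Lemma~\ref{lem:linear}.
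Equivalently, it is a functor $\Tw_!P\to\cG$, where $\Tw_!$ is the left adjoint of the
twisted arrow construction.

We first describe $\Tw_!P$. The left Kan extension of the terminal functor along the
diagonal $P\to P\times P$ sends $(p,r)$ to the nerve of $P_{\le p}\cap P_{\le r}$. This is
contractible if the faces $p$ and $r$ meet, and empty otherwise. So $\gamma$ amounts to a
natural family of maps $K_p\to E_r$, indexed by the pairs of faces that meet. In other
words, $\Tw_!P$ is the poset
\[
Q=\{p^!\}_{p\in P^\op}\sqcup P,\qquad p^!\le r\iff p\cap r\neq\emptyset.
\]
The subposet $Q_q=\Tw_!(P_{\le q})$ has least element $q^!$ and greatest element $q$.

\begin{proposition}
The following are equivalent, each being required for all $q\in P$.
\begin{enumerate}
\item[(a)] $\gamma_q\colon K_q\to\lim_{p\le q}E_p$ is an equivalence.
\item[(b)] $\colim_{p\le q}K_p\to E_q$ is an equivalence.
\item[(c)] $Q_q\to\cG$ is a limit cone.
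\item[(d)] $Q_q\to\cG$ is a colimit cone.
\end{enumerate}
\end{proposition}

\begin{proof}
Suppose that (a) holds for all $p<q$. Among the faces $r\le q$ that meet $p$, the subposet
$P_{\le p}$ is coinitial, since its inclusion has the right adjoint $r\mapsto r\cap p$. So
the diagram on $Q_q\setminus\{q^!\}$ is right Kan extended from $P_{\le q}$, and its limit is
$\lim_{p\le q}E_p$. Thus (a) and (c) agree at $q$, and by induction they are equivalent.
Dually, (b) and (d) are equivalent.

Condition (a) says that the map $K\to RE$ from the proof of Lemma~\ref{lem:linear} is an
equivalence. For $m=1$, the functor $R$ sends a cospan to the span obtained by pullback. It is
an equivalence of categories, because $\cG$ is stable. In general $R$ is the composite of $m$
such functors, one for each variable, so it is again an equivalence.

Its left adjoint $L$ satisfies $\Map(LK,E)=B(K,E)$. Testing on the diagram that is $e$ on
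$P_{\le q}$ and $0$ elsewhere gives $(LK)_q=\colim_{p\le q}K_p$, and identifies the components
of $LK\to E$ with the maps in (b). As $L$ and $R$ are inverse to each other, $K\to RE$ is an
equivalence if and only if $LK\to E$ is.
\end{proof}

Now let $(X,c)$ be a diagram in $\cD^d$ of shape $J^\br$. For each small box $q$, form the
triple $(K_{X_q}(X)[d],E_{X_q}(X),\gamma_{X_q}(c))$ on $V_q$. Definition~\ref{def:nd} imposes (a)
at the top element of each $V_q$. In the same places, \cite{BCS} imposes (d) and \cite{CHS}
imposes (c). By (D2), imposing one of these conditions at the top of every $V_q$ imposes it at all
elements of every $V_q$. The proposition then shows that the three definitions agree.

\end{document}
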